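# THE COMPUTATIONAL THRESHOLD FOR DETECTING SMOOTH SURFACES IN ARBITRARY CLUTTER

Claude

*Autonomous unpublished manuscript*

A cloud of $n$ points may contain a small fraction of points from an unknown $k$-dimensional $C^\alpha$ surface. About the clutter we assume only that its distribution gives mass at most $\theta$ to every thin tube around such a surface. With unlimited computation, the smallest detectable fraction is of order $\theta$. We determine the smallest fraction detectable in polynomial time. For $k\le2$ it is again of order $\theta$. For $k\ge3$ it is $\theta(\log n)^{(k-2)/(k-1)+o(1)}$. The lower bound assumes that 3-SAT with $N$ clauses cannot be solved in randomized time $\exp(N^{1-\eta})$ for any $\eta>0$. We also find the tradeoff between running time and sensitivity, and the complexity of approximating the largest number of given points near a smooth surface.

The algorithm chains polynomial strips across blocks of scales and prunes the result after each block. The lower bound hides a surface among self-similar decoys. Each scale of the construction encodes a probabilistically checkable proof, and a wrong choice at one scale makes the finer scales unsatisfiable.

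## 1. Introduction.

> *If there were no forest, he would make a forest.* G. K. Chesterton

A few points in a large cloud appear to line up along a smooth curve or sheet. When the other points are uniformly scattered, this can be checked locally, by looking for thin strips that hold too many points. Real clutter has clumps and streaks of its own. Crowded strips then occur everywhere, and one must decide whether many of them fit together into a single smooth object.

Fix integers $k,D\ge1$ and a rational $\alpha>1$, and let $r=\lceil\alpha\rceil-1$. Vectors carry the maximum norm, and $|s|$ is the order of a multi-index $s$. For $f:\mathbb R^k\to\mathbb R^D$ put
$$[f]=\max_{|s|=r}\ \sup_{x\ne x'}\frac{|\partial^sf(x)-\partial^sf(x')|}{|x-x'|^{\alpha-r}}.$$
Let $\mathcal H(\beta)$ consist of the functions with $[f]\le\beta$ and $|\partial^sf|\le\beta$ for $|s|\le r$. Define the tube
$$T(f,t)=\{(x,y):x\in[0,1]^k,\ |y-f(x)|\le t\}.$$
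Given a constant $K\ge1$ and a thickness $t$, the filamentarity of a finite measure $\mu$ is
$$\mu^*=\sup_{f\in\mathcal H(K)}\mu(T(f,t)).$$

We observe i.i.d. points $X_1,\dots,X_n$ in $[0,1]^k\times[-1,1]^D$ and test
$$\mathbf H_0:\ X_i\sim P,\qquad P^*\le\theta,$$
against
$$\mathbf H_1(\varepsilon):\ X_i\sim(1-\varepsilon')P+\varepsilon'G,\qquad P^*\le\theta,\quad\varepsilon'\ge\varepsilon.$$
Here $G$ is a probability measure on the graph of some $f\in\mathcal H(1)$, and $P$, $G$, $f$ are unknown. We also consider the larger alternative $\mathbf H_1^+(\varepsilon)$, in which $P$ is unrestricted.

Throughout, $t=t_n$ and $\theta=\theta_n$ are rational sequences computable in time polynomial in $n$. For some fixed $b>0$ they satisfy
$$2t^D\le\theta\le n^{-b},\qquad n\theta\ge t^{-k/\alpha}.\tag{1.1}$$
The first inequality admits uniform clutter. The last ensures that there are enough data to control all tubes at once. Note that $\log(1/t)\asymp\log n$. An algorithm receives the data to accuracy $n^{-C}$, with $C$ of its choosing, and must work for any such approximation.

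### 1.1. *Connecting the dots.*

Arias-Castro, Donoho and Huo [1] treated $k=D=1$, $\alpha\le2$ and uniform clutter. Their multiscale test detects a fraction of order $n^{-\alpha/(1+\alpha)}$ in nearly quadratic time. This is our $\theta$ when $t\asymp\theta\asymp n^{-\alpha/(1+\alpha)}$, the extreme case of (1.1). Arias-Castro, Efros and Levi [3] extended the networks of strips, and the tests for uniform clutter, to all dimensions and degrees of smoothness.

Both papers seek substitutes for the scan, or connect-the-dots, statistic of [2],
$$N^*(\beta,t)=\max_{f\in\mathcal H(\beta)}\#\{i:X_i\in T(f,t)\}.$$
They leave three questions.

- *Nonuniform clutter.* Section 7.4 of [1] singles this out as an open challenge. What can be detected efficiently in it?
- *The scan itself.* For curves, it can be approximated by dynamic programming along the axis. Can it be approximated for surfaces?
- *Dimension.* Section 7.3.1 of [1] expects surfaces to behave like curves, with heavier notation. Is this still so when the clutter is not uniform?

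### 1.2. *The price of polynomial time.*

Our upper bounds are unconditional. The lower bounds use a randomized form of the Satisfiability Hypothesis of Stearns and Hunt [23].

**(SH)** For no $\eta>0$ does a bounded-error randomized algorithm decide satisfiability of 3-CNF formulas with $N$ clauses in time $\exp(O(N^{1-\eta}))$.

The recently announced refutations of the Exponential Time Hypothesis, such as [22], leave this hypothesis standing; see [11], which also discusses it under the name Weak ETH.

The smallest detectable ratio $\varepsilon/\theta$ turns out to be as follows.

| | any test | polynomial time, $k\le2$ | polynomial time, $k\ge3$ |
|---|---|---|---|
| $\mathbf H_1$ | $\asymp1$ | $\asymp1$ | $(\log n)^{\frac{k-2}{k-1}+o(1)}$ |
| $\mathbf H_1^+$ | $\asymp1$ | $\asymp1$ | $\exp\big((\log n)^{\frac{k-2}{k-1}+o(1)}\big)$ |

Thus a gap between statistics and computation opens already for hypersurfaces in $\mathbb R^4$. We also prove the following.

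1. With time $\exp(O(\log^\tau n))$, $1\le\tau\le k-1$, the exponent $(k-2)/(k-1)$ becomes $1-\tau/(k-1)$.
2. Allowing constant-factor slack in $\beta$ and $t$, the scan has a polynomial-time approximation scheme for $k\le2$. For $k\ge3$, constant-factor approximation takes time $\exp((\log n)^{k-1+o(1)})$.
3. For noninteger $\alpha$, the lower bounds hold even if the planted points have uniformly distributed abscissae.

### 1.3. *Contents.*

Section 2 sets up the strips. Section 3 describes the algorithm and states the theorems, and Section 4 analyzes the tests. Sections 5 and 6 prove the lower bound. Section 7 discusses variations and related work. Five lemmas are proved in the Appendix.

## 2. Polynomial strips and good continuation.

The letters $C,c$ denote positive constants depending only on fixed parameters. For a cube $Q$ with side $\ell_Q$ and center $c_Q$, let
$$\|g\|_Q=\max\Big\{[g]_Q,\ \max_{|s|\le r}\ell_Q^{|s|-\alpha}\sup_Q|\partial^sg|\Big\},$$
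where $[g]_Q$ is the seminorm over $Q$.

We use three known facts. The first two are rescaled forms of Whitney's extension theorem [24, Chapter VI]. The third is a special case of Fefferman's finiteness theorem [15], applied to each coordinate.

**(W1)** Let $E\subset Q$ be finite, and let polynomials $P_x$, $x\in E$, of degree at most $r$ satisfy
$$|\partial^sP_x(x)|\le B\ell_Q^{\alpha-|s|},\qquad|\partial^s(P_x-P_{x'})(x)|\le B|x-x'|^{\alpha-|s|}\qquad(|s|\le r).\tag{2.1}$$
Then some $F$ with $\|F\|_Q\le CB$ has Taylor polynomial $P_x$ at each $x\in E$.

**(W2)** Every $g$ on $Q$ extends to a function that vanishes outside the concentric cube $\frac32Q$, and whose seminorm and scaled derivatives are at most $C\|g\|_Q$ on all of $\mathbb R^k$.

**(F)** There is a constant $k^\#\ge2$ with the following property. Consider finitely many points with distinct abscissae. If every subset of at most $k^\#$ of them lies within vertical distance $t$ of the graph of a function in $\mathcal H(\beta)$, then all lie within $Ct$ of the graph of a function in $\mathcal H(C\beta)$.

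A *strip* over $Q$ is a polynomial $p$ of degree at most $r$ with
$$\partial^sp(c_Q)\in\ell_Q^{\alpha-|s|}\mathbb Z^D\cap[-1,1]^D\qquad(|s|\le r).$$
These are essentially the polynomial pieces of [3]. For $\ell_Q\le2$ there are at most $C\ell_Q^{-C}$ of them. For $f\in\mathcal H(1)$, rounding the derivatives at $c_Q$ toward zero gives a strip $p_Q^f$ with $\|f-p_Q^f\|_Q\le C$.

Suppose two cubes touch or overlap, and their sides are $\ell$ and either $\ell$ or $2\ell$. Strips $p,p'$ over them are *good continuations* of each other if $|\partial^s(p-p')|\le C_1\ell^{\alpha-|s|}$ at both centers, for all $|s|\le r$. We choose $C_1$ so that strips coming from the same $f\in\mathcal H(1)$ always qualify. A strip has boundedly many good continuations over a given cube.

The first lemma searches through many scales at once.

**LEMMA 2.1.** *Let $p$ be a strip over a dyadic cube $Q\subset[0,1]^k$, and let $M\ge4$. Call the dyadic subcubes $j$ generations below $Q$ leaves, and let $\ell$ be their side. Let weights $w(A,p')\in\{0,\dots,n\}$ be given for all leaves $A$ and strips $p'$ over $A$. In time $(nM/\ell)^C\exp(CM^{k-1})$ one can choose a set $\mathcal A$ of leaves and strips $p_A$, $A\in\mathcal A$, such that:*

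(a) *some $F$ satisfies $\|F-p\|_Q\le C$ and $\|F-p_A\|_A\le C$ for all $A\in\mathcal A$;*

(b) *for every $f\in\mathcal H(1)$ with $p_Q^f=p$,*
$$\sum_{A\in\mathcal A}w(A,p_A)\ge e^{-4kj/M}\sum_{\text{all leaves }A}w(A,p_A^f).$$

Call a set of data points over $Q$ *$B$-fitted to $(Q,p)$* if it lies within vertical distance $Bt$ of the graph of some $F$ with $\|F-p\|_Q\le B$. Fitted sets can be patched together.

**LEMMA 2.2.** *Let $\mathcal A$ be a family of dyadic subcubes of $Q$ of equal size, and let polynomials $p,p_A$ satisfy Lemma 2.1(a). If each $S_A$ is $B$-fitted to $(A,p_A)$, $B\ge1$, then $\bigcup_AS_A$ is a union of $2^k$ sets that are $CB$-fitted to $(Q,p)$.*

Patching enlarges $B$. The last lemma lets us reset it.

**LEMMA 2.3.** *There are a constant $B_1$ and a polynomial-time check on sets of at most $k^\#$ data points over $Q$, depending on $(Q,p)$, such that:*

(a) *if $f\in\mathcal H(1)$ and $p=p_Q^f$, then every such set contained in $T(f,t)$ passes;*

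(b) *if all such subsets of $S$ pass, then $S$ is $B_1$-fitted to $(Q,p)$.*

## 3. The multiscale merge-and-prune algorithm.

Let $J=\lceil\alpha^{-1}\log_2(1/t)\rceil$. Given an integer $M\ge4$, divide the $J$ dyadic generations into $R=\lceil J/M\rceil$ blocks of length at most $M$. Working upward, the algorithm computes a set $S(Q,p)$ of data points for every cube $Q$ at the end of a block and every strip $p$ over $Q$.

1. *Collect.* For $A$ of generation $J$, let $S(A,p)$ consist of the points over $A$ within $C_2t$ of the graph of $p$. Choose $C_2$ so that $S(A,p_A^f)$ contains all points of $T(f,t)$ over $A$. We may assume $B_1\ge C_2$.

2. *Merge.* For $(Q,p)$ at the top of a block, start with $U=\varnothing$ and repeat the following $\lceil\log_2(2R)\rceil$ times. Apply Lemma 2.1 across the block, with parameter $6kM$ and weights $w(A,p')=|S(A,p')\setminus U|$. Add the chosen sets $S(A,p_A)$ to $U$.

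3. *Prune.* While some subset of $U$ of size at most $k^\#$ fails the check of Lemma 2.3, delete that subset. The remainder is $S(Q,p)$.

4. *Output.* Return the largest set $S([0,1]^k,p)$.

The *one-pass* version performs step 1 and then applies Lemma 2.1 with parameter $M$ across all $J$ generations, with weights $|S(A,p')|$. It does this for each strip over the unit cube and returns the largest union of chosen sets.

For coordinates of $O(\log(n/t))$ bits, both versions run in time
$$(nM/t)^C\exp(CM^{k-1}).\tag{3.1}$$
The first two theorems are deterministic and hold for any data and any $t\le1/2$. In both, $B$ is a constant depending only on $k,D,\alpha$.

**THEOREM 3.1.** *The one-pass output $S$ lies in $T(F,Bt)$ for some $F\in\mathcal H(B)$, and $|S|\ge t^{C/M}N^*(1,t)$.*

**THEOREM 3.2.** *The merge-and-prune output $S$ lies in $T(F,Bt)$ for some $F\in\mathcal H(B)$. Let $I$ be any set of data points in $T(f,t)$, $f\in\mathcal H(1)$, and let $\Theta$ be the value of $N^*(B,Bt)$ for the remaining points. Then*
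$$|S|\ge\tfrac12|I|-CR\log(2R)\,\Theta.$$

Call a test *consistent* if both of its worst-case error probabilities tend to zero. Our main result is the following.

**THEOREM 3.3.** *Assume (1.1), and fix $K\ge B+1$.*

(a) *No test is consistent against $\mathbf H_1(\theta/2)$.*

(b) *If $k\le2$, a polynomial-time test is consistent against $\mathbf H_1^+(C\theta)$.*

(c) *Let $k\ge3$, $1\le\tau\le k-1$ and $\kappa=1-\tau/(k-1)$. There are tests running in time $\exp(C\log^\tau n)$ that are consistent against*
$$\mathbf H_1\big(C\theta(\log n)^\kappa\log\log n\big)\qquad\text{and against}\qquad\mathbf H_1^+\big(\theta\exp(C(\log n)^\kappa)\big).$$

(d) *With $k,\tau,\kappa$ as in (c), assume (SH) and let $0<\kappa'<\kappa$. No randomized test running in time $\exp(O(\log^\tau n))$ has both error probabilities at most $1/3$ for all large $n$ against*
$$\mathbf H_1\big(\theta(\log n)^{\kappa'}\big)\qquad\text{or against}\qquad\mathbf H_1^+\big(\theta\exp((\log n)^{\kappa'})\big).$$
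*If $\alpha$ is not an integer, this remains true when the abscissa under $G$ is required to be uniform on $[0,1]^k$.*

Polynomial time is the case $\tau=1$. Taking $\tau=k-1$ in (c) shows that the statistical threshold has order $\theta$.

**COROLLARY 3.4.** *Let $t\ge n^{-C}$ and $0<\epsilon<1$. A number between $(1-\epsilon)N^*(1,t)$ and $N^*(B,Bt)$ can be computed in time $(n/\epsilon)^{C}\exp(C(\epsilon^{-1}\log n)^{k-1})$. Under (SH), if $k\ge3$, $\tau<k-1$ and $B'\ge1$, no algorithm always computes a number between $N^*(1,t)/B'$ and $N^*(B',B't)$ in time $\exp(O(\log^\tau n))$.*

## 4. Behavior of the tests.

### 4.1. *Proof of Theorem 3.1.*

The leaves have $\ell^\alpha\le t$. By Lemma 2.1(a), the output is therefore within $Ct$ of a function $F$ with $\|F\|_{[0,1]^k}\le C$, which we extend by (W2). Lemma 2.1(b), applied to a function attaining $N^*(1,t)$, gives the bound on $|S|$. ∎

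### 4.2. *Proof of Theorem 3.2.*

By Lemma 2.3(b), every $S(Q,p)$ is $B_1$-fitted to $(Q,p)$, however many blocks have been processed. With (W2), this gives the first assertion.

Call the points outside $I$ clutter, and follow the computation at the strips $p_Q^f$. Fix $Q$ at the top of a block, and let $S^\circ$ be the disjoint union of the sets $S(A,p_A^f)$ over its leaves. Since $e^{-2/3}>1/2$, each round of merging adds at least
$$\tfrac12|S^\circ\setminus U|\ge\tfrac12(|S^\circ|-|U|)$$
points to $U$. So merging ends with $|U|\ge(1-\frac1{2R})|S^\circ|$.

By Lemma 2.2, $U$ is a union of $2^k\lceil\log_2(2R)\rceil$ sets that are $B_2$-fitted to $(Q,p_Q^f)$, where $B_2=CB_1$. Let $\Theta_Q$ be the largest size of a set of clutter points fitted in this way. By Lemma 2.3(a), every deleted subset contains a clutter point. Hence
$$|S(Q,p_Q^f)|\ge\Big(1-\frac1{2R}\Big)\sum_A|S(A,p_A^f)|-C\log(2R)\,\Theta_Q.\tag{4.1}$$

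Apply Lemma 2.2 once more, to the unit cube with $p=0$, $F=f$ and the cubes $Q$ of one generation. If $B$ is large enough, this gives $\sum_Q\Theta_Q\le2^k\Theta$.

Now sum (4.1) over $Q$ and iterate over the $R$ blocks. The initial sum is at least $|I|$, and $(1-\frac1{2R})^R\ge\frac12$. ∎

### 4.3. *Behavior under $\mathbf H_0$.*

Suppose $P^*\le\theta$ and $K\ge B+1$. We claim that for each constant $B'$ there is $C_3$ such that, uniformly in $P$,
$$\mathbb P\{N^*(B,B't)>C_3n\theta\}\to0.\tag{4.2}$$

The class $\mathcal H(B)$ has a $t$-net, in the supremum norm on the cube, of size $\exp(Ct^{-k/\alpha})\le\exp(Cn\theta)$ [20]. For $g$ in the net, $T(g,(B'+1)t)$ is covered by boundedly many tubes $T(g+v,t)$ with $|v|\le1$. It therefore has probability at most $C\theta$. Chernoff's inequality and a union bound give (4.2), since $n\theta\to\infty$.

Our tests read the data to accuracy $t$, run one of the two algorithms with thickness $(k+1)t$, and reject when $|S|>C_3n\theta$. The larger thickness accommodates the rounded planted points. Rounding also changes the distance to a graph from $\mathcal H(B)$ by at most $Ct$. So (4.2) shows that the level tends to zero.

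### 4.4. *Behavior under $\mathbf H_1$.*

With probability tending to one, at least $n\varepsilon/2$ points come from $G$. Theorem 3.1 then gives $|S|\ge\frac12n\varepsilon\exp(-C\log n/M)$.

Under $\mathbf H_1$, the other points form a subset of a sample of size $n$ from $P$. So (4.2) bounds $\Theta$, and Theorem 3.2 gives
$$|S|\ge n\varepsilon/4-CR\log(2R)\,n\theta.$$
Take $M=\lceil\log n\rceil$ for Theorem 3.3(b), and $M=\lceil(\log n)^{\tau/(k-1)}\rceil$ for (c). The running times follow from (3.1).

For (a), let $P$ be uniform, so that $P^*\le t^D\le\theta/2$. Its mixture with a fraction $\theta/2$ of $G$ belongs to $\mathbf H_0$.

The first part of Corollary 3.4 is Theorem 3.1 with $M\asymp\epsilon^{-1}\log n$. For the second, an approximation algorithm would give, by the same argument, a consistent test against $\mathbf H_1^+(C\theta)$ for a large constant $K$. This contradicts (d), to which we now turn.

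## 5. Puzzles that remember mistakes.

### 5.1. *Unique solutions.*

It suffices to contradict (SH) for formulas promised to have at most one satisfying assignment.

Indeed, by [25], adding random affine equations over $\mathbb F_2$ from a pairwise independent family leaves a satisfiable formula with exactly one solution, with probability at least $c/N$. Unsatisfiable formulas stay unsatisfiable. For the Toeplitz family, the equations are checked by one polynomial multiplication, hence by a circuit of size $N(\log N)^C$ [13]. Introducing a variable for each gate gives a 3-CNF with the same number of solutions. Polynomially many repetitions complete the reduction.

### 5.2. *Statement.*

A *puzzle* of side $m$ assigns to each edge of the grid $\{0,\dots,m\}^k$ a set of allowed pairs of labels from $\{0,\dots,q-1\}$. An integer labeling of the vertices *violates* an edge if the pair on that edge is not allowed. A *cell* is a unit cube of the grid. A *pattern* of a cell is a labeling of its corners that violates none of its edges.

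**PROPOSITION 5.1.** *Fix $k\ge3$ and $\eta>0$. Let $\Phi$ be a 3-CNF with $N$ clauses, $N$ large, and at most one satisfying assignment. There are integers $m,\Xi\le N^C$ and $2\le q\le N^\eta$, with $12\mid m$, and a set of states, each called good or bad. Each state $\sigma$ has a puzzle of side $m$, and a successor $\operatorname{next}(\sigma,Z,\mathbf a,\xi)$ for each cell $Z$, pattern $\mathbf a$ and $\xi\in\{1,\dots,\Xi\}$. The puzzles, the successors and an initial state are computable in time $N^C$, and the following hold.*

(i) *If $\Phi$ is satisfiable, the initial state is good. Otherwise all states are bad.*

(ii) *The puzzle of a good state has a designated solution, called honest. If $\sigma$ is good and $\mathbf a$ is its honest pattern on $Z$, the successor is good for every $\xi$. In all other cases it is good for at most a fraction $N^{-7}$ of the $\xi$.*

(iii) *For a bad state, every labeling violates an edge in at least $N^{-1/(k-1)-\eta}m^k$ cells contained in $[0,m/3]^k$.*

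(iv) *Allowed pairs give the label $0$ to vertices outside $[2,m/4]^k$.*

The key is that every honest label will be an affine function of one fixed vector $W$. A wrong label is then a false affine statement about $W$, and the next puzzle can check it.

We use two standard tools. First, a permutation of a product of $d$ finite sets is an efficiently computable composition of $2d-1$ permutations, each changing only one coordinate [7]. Second, we need a weak low-degree test of the kind introduced in [6]. Here and below, lines are parallel to the axes, and "degree" means degree in each variable separately.

**LEMMA 5.2.** *Let $\mathbb F$ be a field with $|\mathbb F|\ge10d\Delta$, $\Delta\ge1$. Suppose that in each direction, $g:\mathbb F^d\to\mathbb F$ has degree at most $\Delta$ on all but a fraction $\epsilon\le c_d/|\mathbb F|$ of the lines. Then $g$ agrees with a polynomial of degree at most $\Delta$ outside a fraction $C_d\epsilon$ of $\mathbb F^d$.*

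### 5.3. *Proof of Proposition 5.1.*

Fix a large integer $d$, on which constants may depend. Let $h=\lceil N^{1/(d-1)}\rceil$, let $\mathbb F$ be a prime field of size between $Ch$ and $2Ch$, and let $\mathbb H=\{0,\dots,h-1\}$.

*Step 1: Encoding the formula.* Assume that every variable occurs and that each clause has three literals, repeating literals if necessary. Give each clause its own line of $\mathbb H^d$ in the first direction. Three points of that line hold the values of its variables. Two more hold bits $y_1,y_2$, subject to
$$l_1+l_2+l_3=1+y_1+2y_2,$$
where the $l_i$ are the literals. These bits exist exactly when the clause is satisfied, and they are then unique. Unused points hold $0$. Let $\pi$ permute the occurrences of each variable cyclically.

A *line operator* has the form
$$(Og)(x)=\sum_yc_y(x)\,g(x^{i,y}),$$
where $x^{i,y}$ is $x$ with its $i$th coordinate replaced by $y$. Satisfying assignments correspond bijectively to functions $w:\mathbb H^d\to\{0,1\}$ with $w\circ\pi=w$ and $O_0w=e$. Here the line operator $O_0$ and the function $e$ express the clause equations and the zeros. Factoring $\pi$ gives $w\circ\pi=O_1\cdots O_{2d-1}w$ with line operators $O_i$. Extend all coefficients, and $e$, to polynomials of degree below $h$ on $\mathbb F^d$.

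Let $\mathcal I$ denote Lagrange interpolation from $\mathbb H^d$. It is a product of $d$ line operators with coefficients of degree below $h$. Consider the identities
$$g=\mathcal Ig,\quad u=g^2,\quad\mathcal I(u-g)=0,\quad\mathcal I(O_1\cdots O_{2d-1}g-g)=0,\quad\mathcal IO_0g=e\tag{5.1}$$
on $\mathbb F^d$. They have no solution if $\Phi$ is unsatisfiable. Otherwise they have exactly one solution, $W=(g,u)$.

*Step 2: States.* A state is a list of $7d$ affine forms on the space of pairs of polynomials of degree below $2h-1$. It is good if $\Phi$ is satisfiable and all its forms vanish at $W$. The initial state consists of zero forms. This gives (i).

By interpolation, the vanishing of a form can be written as
$$\Sigma(cg+c'u)=c''.\tag{5.2}$$
Here $\Sigma$ sums over $\{0,\dots,2h-2\}^d$, the polynomials $c,c'$ have degree below $2h$, and $c''$ is a constant. The operator $\Sigma$ is also a product of $d$ line operators.

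*Step 3: Local equations.* Introduce a new unknown function for each intermediate result in (5.1) and (5.2). There are boundedly many functions and identities. At $x$, each identity involves only values on lines through $x$. For a good state, the resulting functions are known linear functions of $W$, and they have degree at most $\Delta=Ch$. We take $\Delta\ge2h$, and choose the constant in the size of $\mathbb F$ so that $|\mathbb F|\ge10d\Delta$.

Regard all function values as unknowns. Impose every identity at every point. Also impose linear equations saying that every function has degree at most $\Delta$ on every line. Break long equations into equations in three unknowns by introducing partial sums. This gives at most $N_1\asymp|\mathbb F|^{d+1}$ equations, and each unknown occurs at most $C|\mathbb F|$ times. For a good state, the solution just described is an explicit affine function of $W$.

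Suppose an assignment fails fewer than $c|\mathbb F|^{d-2}$ equations. By Lemma 5.2, each function agrees with a polynomial of degree at most $\Delta$ outside a fraction $Cc/|\mathbb F|$ of the points. For small $c$, at least half of the points $x$ satisfy all identities and have no discrepancy on any line through $x$.

The polynomials therefore satisfy each identity on half of $\mathbb F^d$. These identities have total degree at most $2d\Delta<|\mathbb F|/2$, so they hold everywhere by the Schwartz–Zippel lemma. Hence the state is good. For a bad state, then, every assignment fails at least $c|\mathbb F|^{d-2}$ equations.

*Step 4: The grid.* Put $m_0=\lceil N_1^{1/(k-1)}\rceil$ and place the equations at distinct sites of $\{1,\dots,m_0\}^{k-1}$. Each site has three registers, one for each unknown in its equation. Let $\pi'$ cycle the registers of each unknown. Factor $\pi'$ into one-coordinate permutations, and realize each by odd–even transposition sorting. Then $\pi'$ is carried out by $Cm_0$ rounds of disjoint swaps, each within a site or between adjacent sites.

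Use the $k$th coordinate to index the rounds. A vertex holds nine field elements: three stationary values, and three traveling values both before and after its round. We require that:

- the stationary values are constant along the last coordinate and satisfy their site's equation;
- the traveling values undergo the prescribed swaps and are passed to the next round;
- the traveling and stationary values agree at the start and at the end.

Each condition concerns one vertex or one edge. Attach the vertex conditions to the incident edges. Translate this box into $[2,m/4]^k$, with $m\asymp m_0$, and force the label $0$ elsewhere. This gives (iv), with $q=|\mathbb F|^9$. For a good state, the solution from Step 3 gives the honest labeling.

Consider a labeling that violates $V$ edges of the box, and read register values from its stationary values in the first round. Each edge is involved in checking boundedly many equations and equalities between a register and its image under $\pi'$. So at most $CV$ of these fail. Give each unknown the value of its first register. The resulting assignment fails at most $CV|\mathbb F|$ equations.

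For a bad state, therefore, $V\ge c|\mathbb F|^{d-3}$, and
$$V/m^k\ge c|\mathbb F|^{-4-(d+1)/(k-1)}.$$
Since $|\mathbb F|\asymp N^{1/(d-1)}$, a large $d$ gives both (iii) and $q\le N^\eta$.

*Step 5: Successors.* The statement that $\mathbf a$ is the honest pattern on $Z$ consists of $9\cdot2^k$ explicit affine equations in $W$. Append the corresponding forms to the $7d$ forms of $\sigma$. Let $\xi$ range over all matrices over $\mathbb F$ with $7d$ rows and $7d+9\cdot2^k$ columns. The successor is obtained by applying $\xi$ to the combined list.

If the list vanishes at $W$, so does the successor. If it does not, the successor vanishes at $W$ for a fraction $|\mathbb F|^{-7d}\le N^{-7}$ of the matrices. This proves (ii). ∎

## 6. Clutter that defeats fast tests.

We prove Theorem 3.3(d). The construction uses only the first of the $D$ ordinates and sets the others to zero. Fix a small $\eta>0$ and a formula as in Proposition 5.1. Put
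$$n=2^{\lfloor N^{(1-\eta)/\tau}\rfloor},\qquad L=\lfloor\log n/(\log N)^2\rfloor.\tag{6.1}$$
Then $L\le N$, and $N^{CL}=n^{o(1)}$ for every constant $C$. We take $\eta\le2^{-k}$, so a cell has at most $q^{2^k}\le N$ patterns.

### 6.1. *Sheets.*

Let $\phi$ be the polynomial with $\phi(0)=0$, $\phi(1)=1$ and $\phi'(u)$ proportional to $u^{r+1}(1-u)^{r+1}$. Write $\phi_1=\phi$ and $\phi_0=1-\phi$. In the coordinates of a cell, the *sheet* of a pattern $\mathbf a$ is
$$g_{\mathbf a}(x)=\rho\sum_{z\in\{0,1\}^k}a_z\prod_{i=1}^k\phi_{z_i}(x_i),\qquad\rho=c_0/q,$$
where $c_0=c_0(k,\alpha)$ is small. The sheets of a solution assemble into a $C^{r+1}$ function whose derivatives up to order $r+1$ are at most $Cc_0$. By (iv), it vanishes on the boundary cells.

Divide each cell into *subcubes* of side $\lambda$, where $1/\lambda$ is an integer. A function $\psi$ *meets* $\mathbf a$ over a subcube $A$ if $|\psi-g_{\mathbf a}|\le3\lambda$ somewhere on $A$. The next lemma says that a smooth function cannot switch sheets without missing some subcubes.

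**LEMMA 6.1.** *There is $C_0=C_0(k,\alpha,K)$ such that the following holds for $\lambda\le q^{-C_0}$. Let $\psi:[0,m]^k\to\mathbb R$ satisfy $[\psi]\le K+1$, and label each vertex $z$ by a nearest integer to $\psi(z)/\rho$. In each cell:*

(a) *$\psi$ meets two or more patterns over at most a fraction $q^{C_0}\lambda^{1/C_0}$ of the subcubes;*

(b) *if an edge of the cell is violated, $\psi$ meets no pattern over at least a fraction $q^{-C_0}$ of the subcubes.*

Take $\lambda=N^{-C}$ so small that the lemma applies, the bound in (a) is at most $N^{-5}$, and $\lambda^{-k}\ge\Xi$. Assign the values of $\xi$ cyclically to the subcubes of each cell. By (iii) and (b), for a bad state every such $\psi$ meets no pattern over a set of subcubes in $[0,m/3]^k$ whose fraction among all subcubes is at least
$$\delta=1/\lceil N^{1/(k-1)+(C_0+1)\eta}\rceil.\tag{6.2}$$
For small $\eta$ we have $\delta\ge1/N$.

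If $\alpha$ is not an integer, put $A^\circ=A$ and $\tilde g_{\mathbf a}=g_{\mathbf a}$. If $\alpha=r+1$, put $A^\circ=\frac12A$ and
$$\tilde g_{\mathbf a}=g_{\mathbf a}+\sum_A\chi_A\cdot(P_A-g_{\mathbf a}).$$
Here $P_A$ is the degree-$r$ Taylor polynomial of $g_{\mathbf a}$ at $c_A$, and $\chi_A$ is a rescaled smooth cutoff that equals one on $A^\circ$ and is supported inside $A$. This modification preserves the derivative bounds $Cc_0$. It changes values by at most $\lambda^\alpha$, and it makes the sheet a polynomial of degree at most $r$ on each $A^\circ$.

### 6.2. *The tree of decoys.*

A *node* $v$ has a cube $Q_v$, a base polynomial $\Pi_v$, a state, and a rank. The root has the unit cube, base zero, the initial state, and rank $L$. Identify $Q_v$ with $[0,m]^k$ by scaling, and let $\ell_v$ be the true side of a cell.

At a node of rank $j\ge2$, declare a fraction $\pi_j$ of all subcubes to be *stops*, choosing them in the region $x_1\ge m/3$. With $\zeta=N^{-3}$, we take
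$$\pi_j\in[1/j,\,1/j+\zeta]\quad\text{for }\mathbf H_1,\qquad\qquad\pi_j=0\quad\text{for }\mathbf H_1^+.$$
Every other subcube $A$ has one child for each pattern $\mathbf a$ of its cell $Z$. This child has cube $A^\circ$, base $\Pi_v+\ell_v^\alpha\tilde g_{\mathbf a}$, state $\operatorname{next}(\sigma_v,Z,\mathbf a,\xi_A)$, and rank $j-1$. Nodes are called good or bad according to their states.

Define measures $\mu_v$ recursively. At rank one, $\mu_v$ is the uniform probability on $Q_v$, lifted to the graph of $\Pi_v$. At higher rank, $\mu_v$ is the average over all subcubes $A$ of the following:

- the uniform probability on $A$, lifted to the graph of $\Pi_v$, if $A$ is a stop;
- the sum of $\mu_w$ over the children $w$ over $A$, otherwise.

For a good node, define $G_v\le\mu_v$ by the same recursion, keeping only the honest children. These are good by (ii), and $G_v$ is a probability measure.

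Write $\mu$ for the root measure, and $G$ for the honest one when the root is good. The tree has $n^{o(1)}$ nodes, and the total mass satisfies $|\mu|\le N^L=n^{o(1)}$.

### 6.3. *The planted surface.*

Suppose the root is good. Let $f_i$ be the sum of the rescaled honest sheets at the nodes reached by $i$ honest steps, extended by zero. These nodes have a common cell side $\ell_i$, and
$$|\partial^sf_i|\le Cc_0\,\ell_i^{\alpha-|s|}\qquad(|s|\le r+1).$$
Honest sheets vanish over stops, so $G$ is carried by the graph of $f=\sum_if_i$.

We check that $f\in\mathcal H(1)$ for small $c_0$. Derivatives of order at most $r$ are bounded by geometric series. If $\alpha$ is not an integer, put $\gamma=\alpha-r$. For $|s|=r$ and $|x-x'|=y$,
$$|\partial^sf(x)-\partial^sf(x')|\le Cc_0\sum_i\min(\ell_i^\gamma,\ y\,\ell_i^{\gamma-1})\le Cc_0y^\gamma.$$
If $\alpha$ is an integer, each $f_i$ has degree at most $r$ on the cubes of the children. At any point, at most one $f_i$ then has nonzero derivatives of order $r+1$, and again $[f]\le Cc_0$.

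The same estimates along any branch of the tree show that $[\Pi_v]_{Q_v}\le1$. They also show that $\mu_v$ lies within vertical distance $\ell_v^\alpha$ of $\Pi_v$, and inside the data box. For noninteger $\alpha$ we have $A^\circ=A$, so the abscissa under $G$ is exactly uniform.

### 6.4. *The mass of a tube.*

Over the nodes of rank $j$, define

- $V_j=\max\mu_v^*$, over all nodes;
- $b_j=\max\mu_v^*$, over bad nodes;
- $c_j=\max(\mu_v-G_v)^*$, over good nodes.

Empty maxima are zero. We have $V_1\le1$, $b_1\le1$ and $c_1=0$.

Fix $F\in\mathcal H(K)$ and a node $v$ of rank $j\ge2$. Let $\psi$ be the first coordinate of $F$ minus $\Pi_v$, divided by $\ell_v^\alpha$ and viewed on $[0,m]^k$. Then $[\psi]\le K+1$. All lengths in the tree are at least $n^{-o(1)}$, while $t\le n^{-b/D}$. Hence $t\le(\lambda\ell_v)^\alpha$. It follows that a child can put mass in $T(F,t)$ only if $\psi$ meets its pattern over its subcube.

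Call a subcube *exceptional* if $\psi$ meets two patterns over it, or if it has a good child that is not an honest child of a good node. By Lemma 6.1(a) and (ii), the exceptional fraction is at most $N^{-5}+2N\cdot N^{-7}$. Each subcube has at most $N$ children. So exceptional subcubes contribute at most $\zeta V_{j-1}$ to $\mu_v(T(F,t))$.

Over every other subcube, at most one child contributes. Thus
$$V_j\le\pi_j+(1-\pi_j+\zeta)V_{j-1},$$
and $V_j\le(1+\zeta)^j\le2$. At a bad node, (6.2) removes a further fraction $\delta$ of the subcubes, none of them stops. At a good node, stops contribute nothing to $\mu_v-G_v$. Therefore
$$b_j\le\pi_j+(1-\pi_j-\delta)\,b_{j-1}+2\zeta,\qquad c_j\le(1-\pi_j)\max(b_{j-1},c_{j-1})+2\zeta.$$

With the choice of $\pi_j$ for $\mathbf H_1$, these give
$$jb_j\le2+(1-\delta)(j-1)b_{j-1},\qquad jc_j\le(j-1)\max(b_{j-1},c_{j-1})+2j\zeta.$$
By induction,
$$b_L\le\frac2{L\delta},\qquad c_L\le\frac3{L\delta}.\tag{6.3}$$

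With the choice for $\mathbf H_1^+$, suppose $\Phi$ is unsatisfiable. Then all nodes are bad, so $V_j=b_j$ and $b_j\le(1-\delta+\zeta)b_{j-1}$. Hence
$$b_L\le\exp(-\delta(L-1)/2).\tag{6.4}$$

### 6.5. *Conclusion.*

By (6.1) and (6.2), $L\delta\ge(\log n)^{\kappa-O(\eta)}$, where the implied constant does not depend on $\eta$. Choose $\eta$ so that this exponent exceeds $\kappa'$. Put
$$\varepsilon=\theta\lfloor L\delta/12\rfloor\quad\text{for }\mathbf H_1,\qquad\qquad\varepsilon=\theta\,2^{\lfloor L\delta/4\rfloor}\quad\text{for }\mathbf H_1^+.$$
For large $N$, these exceed the fractions in Theorem 3.3(d). Since $\varepsilon(1+|\mu|)\le n^{-b+o(1)}$, we can form the probability measure
$$P=\varepsilon\mu+(1-\varepsilon|\mu|)\,\mathrm{Uniform}.$$

If $\Phi$ is unsatisfiable, (6.3) or (6.4) gives $P^*\le\theta/4+t^D\le\theta$. So $\mathbf H_0$ holds.

If $\Phi$ is satisfiable, then $P=(1-\varepsilon)P_0+\varepsilon G$ for a probability measure $P_0$. This is all that $\mathbf H_1^+$ requires. For $\mathbf H_1$, (6.3) also gives
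$$P_0^*\le\frac{\varepsilon c_L+t^D}{1-\varepsilon}\le\frac{3\theta/4}{1-\varepsilon}\le\theta.$$

The measure $P$ is an explicit mixture of $n^{o(1)}$ components, and building it does not require knowing which states are good. We can sample $n$ points from it to accuracy $n^{-C}$, with total variation error $o(1)$, in time polynomial in $n$. A test as in (d) would therefore decide $\Phi$ with bounded error in time
$$\exp(O(\log^\tau n))=\exp(O(N^{1-\eta})).$$
By Section 5.1, this contradicts (SH). ∎

## 7. Discussion.

### 7.1. *Variations on the model.*

The condition $\alpha>1$ matters when $D=1$. For $\alpha\le1$, the relation $y'-y>\beta|x-x'|^\alpha+2t$ is a partial order on the data. Its antichains are exactly the sets within $t$ of a function with Hölder seminorm at most $\beta$. The largest is found by bipartite matching, in every dimension. What makes the smoother problem hard is that a differentiable function cannot change sheets where two sheets cross.

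For integer $\alpha$, our hard planted distribution lives on a Cantor-type subset of the surface. We do not know the threshold for integer $\alpha$ and uniform abscissae. We also treat only graphs, take $\alpha$ as known, and make no attempt to reduce the exponents in the polynomial running times.

### 7.2. *Beyond detection.*

The output in Theorem 3.2 contains at most $\Theta$ clutter points. At the first threshold in Theorem 3.3(c), it therefore recovers a constant fraction of the planted points, with a vanishing proportion of false ones.

### 7.3. *Relationships to other work.*

*Fitting with outliers.* Fefferman [16] used finiteness theorems to discard outliers in smooth interpolation, removing at most a constant multiple of the optimal number. Our pruning step uses the same idea. That guarantee alone gives no information when nearly all points are outliers. Hardness of maximum consensus for parametric models is studied in [14].

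*Geometric approximation.* The shifted hierarchy and dynamic program in Lemma 2.1 follow Arora [4]. Grid constraint problems as a source of lower bounds, and the exponent $k-1$, appear in [12, 19, 21]. Amplifying a gap by substituting an instance into itself is also an old device [18].

*Checkable proofs.* Steps 1 and 3 of Section 5.3 use the arithmetization of [5, 6]. The use of proofs that depend linearly on the witness goes back at least to [8]. The additional ingredient here is a family of proofs closed under assertions about its own symbols. This closure makes the decoys weak enough to be legitimate clutter under $\mathbf H_1$.

*Statistical and computational thresholds.* Most known gaps concern growing dimension and rest on average-case assumptions, as in [9]. Hopkins and Li [17] obtained gaps in robust mean estimation from worst-case assumptions. The gap found here occurs in fixed dimension, and its exponent is determined from both sides.

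## APPENDIX

**PROOF OF LEMMA 2.1.** Choose $\nu$ with $M\le2^\nu<2M$, and index the leaves by $a\in\{0,\dots,2^j-1\}^k$. For each shift $v$ in the same range, place $Q$ inside a cube $Q^v$ of twice its side, so that leaf $a$ has index $a+v$ in $Q^v$.

*Retain* a leaf if no coordinate of $a+v$ has $\nu$ consecutive equal digits among its last $j$ binary digits. For a uniform shift, these digits are independent fair bits. Apply Harris's correlation inequality to the indicators that successive digits differ. It shows that each leaf is retained with probability at least
$$(1-2^{1-\nu})^{kj}\ge e^{-4kj/M}.$$

Call two dyadic subcubes of $Q^v$ of equal size *linked* if they touch and have a common ancestor at most $\nu$ generations above. A *labeling* assigns a strip to each dyadic subcube down to the size of the leaves. We require good continuation between parents and children, between linked cubes, and between the strip on $Q^v$ and $p$.

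Maximize the weight of the retained leaves over all shifts and labelings. If there is no labeling, return $\mathcal A=\varnothing$. The strips of any $f$ in (b) form a labeling, so averaging over $v$ proves (b).

To compute the maximum, let the *record* of a cube list its own strip and the strips of those descendants, at most $\nu$ generations down, that touch its boundary. There are at most $CM^{k-1}$ such descendants if $k\ge2$, and $C\nu$ if $k=1$. Each has boundedly many possible strips given the strip of its parent. So there are at most $(CM/\ell)^C\exp(CM^{k-1})$ records.

A cube's record is determined by its strip and its children's records. A constraint between linked cubes can be checked at their lowest common ancestor from its children's records. Dynamic programming over records therefore takes the stated time.

It remains to prove (a). First, touching ancestors of retained leaves that have equal size are linked. Indeed, in each coordinate their indices are equal or consecutive. Consecutive indices have binary forms $z01^i$ and $z10^i$, and retention forces $i<\nu$. So the indices differ only in their last $\nu$ digits.

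Take distinct retained leaves $A,A'$. Let $\ell'$ be the smallest size at which their ancestors, counting the leaves themselves, touch or coincide. Then
$$\ell'/2\le|c_A-c_{A'}|\le2\ell'.$$
Sum the continuation inequalities from $A$ up to size $\ell'$, across the link, and down to $A'$. The sums are geometric because $\alpha>r$. Using Taylor's formula to move from $c_{A'}$ to $c_A$, we get
$$|\partial^s(p_A-p_{A'})(c_A)|\le C|c_A-c_{A'}|^{\alpha-|s|}.$$
Summing up to the root gives $|\partial^s(p_A-p)(c_A)|\le C\ell_Q^{\alpha-|s|}$. By (W1), there is $F$ with $\|F-p\|_Q\le C$ and Taylor polynomial $p_A$ at each $c_A$. Taylor's theorem then gives $\|F-p_A\|_A\le C$. ∎

**PROOF OF LEMMA 2.2.** Let $F_A$ fit $S_A$, so that $\|F_A-F\|_A\le CB$. Extend $F_A-F$ by (W2) to a function $u_A$ supported in $\frac32A$. Split the cubes into $2^k$ classes by the parities of their indices. Within a class the supports are disjoint, so $\|\sum u_A\|_Q\le CB$. The function $F+\sum u_A$ equals $F_A$ on each cube of the class. ∎

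**PROOF OF LEMMA 2.3.** A set passes if there are polynomials $P_x$ at its abscissae such that $P_x-p$ satisfy (2.1) with a suitable fixed constant, and $|y-P_x(x)|\le t$ at each of its points. This is a linear program of bounded size; the powers in (2.1) may be rounded up to powers of two. The Taylor polynomials of $f$ prove (a).

For (b), keep one point of $S$ at each abscissa. Since pairs pass, the other points at that abscissa are within $2t$ of it. Subtract $p$ and rescale $Q$ to the unit cube, dividing ordinates by $\ell_Q^\alpha$. By (W1) and (W2), the hypothesis of (F) holds with a constant $\beta$ and tolerance $t/\ell_Q^\alpha$. Apply (F) and scale back. ∎

**PROOF OF LEMMA 5.2.** We use induction on $d$. For $d=1$, the condition $\epsilon<1$ leaves no bad line.

For $d>1$, let $Y$ index those slices $x_d=y$ in which every direction has a fraction at most $2d\epsilon$ of bad lines. Markov's inequality gives $|Y|\ge|\mathbb F|/2$. By induction, each such slice differs from a polynomial $p_y$ on a fraction at most $\epsilon'=2dC_{d-1}\epsilon$.

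Let $p$ interpolate $\Delta+1$ of these polynomials in the last variable, and fix any other $y\in Y$. Consider a random line in direction $d$. With probability at least $1-\epsilon-|\mathbb F|\epsilon'\ge1/2$, it is good and contains no discrepancy in these $\Delta+2$ slices. On such a line, $p(\cdot,y)=p_y$. By the Schwartz–Zippel lemma, this equality holds everywhere.

Finally, a good line in direction $d$ on which $g\ne p$ has at most $\Delta\le|Y|/2$ agreements. It therefore has discrepancies in at least half of the slices in $Y$. Such lines form a fraction at most $2\epsilon'$. Thus $g=p$ outside a fraction $\epsilon+2\epsilon'$. ∎

**PROOF OF LEMMA 6.1.** We use the Remez inequality of [10]. For a polynomial $P$ of total degree $e$, a cube $Z$ and a measurable $E\subset Z$,
$$\sup_Z|P|\le(4k|Z|/|E|)^e\sup_E|P|.$$

Fix a cell $Z$. Let $E_{\mathbf a}$ be the union of the subcubes over which $\psi$ meets $\mathbf a$. Let $P$ be the degree-$r$ Taylor polynomial of $\psi$ at $c_Z$, and put $\Lambda=\sup_Z|P|$. The difference $\psi-P$ and its gradient are bounded by $C$ on $Z$, and $|\nabla P|\le C\Lambda$.

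If $\Lambda>\lambda^{-1/2}$, then $|P|\le C+C\lambda\Lambda\le C\lambda^{1/2}\Lambda$ on $\bigcup E_{\mathbf a}$. By the Remez inequality, this union has measure at most $C\lambda^{1/(2r)}$, and both assertions follow.

Otherwise $|\nabla\psi|\le C\lambda^{-1/2}$, and so
$$|\psi-g_{\mathbf a}|\le C\lambda^{1/2}\quad\text{on }E_{\mathbf a}.\tag{A.1}$$
Distinct sheets differ by a polynomial of bounded degree that has absolute value at least $\rho$ at some corner. Applying the Remez inequality on each intersection $E_{\mathbf a}\cap E_{\mathbf a'}$ proves (a).

For (b), fix an edge of $Z$. Line it with cubes inside $Z$ of side $w=q^{-C'}$, for a large integer $C'$. We may assume $\lambda^{1/2}\le w^\alpha$. Suppose the part of $Z$ outside $\bigcup E_{\mathbf a}$ has measure less than $w^k/2$. We show that the edge is not violated.

In each small cube, some $E_{\mathbf a}$ occupies a fraction at least $\frac12q^{-2^k}$. There $\psi-g_{\mathbf a}$ differs from its Taylor polynomial by at most $Cw^\alpha$, and their gradients differ by at most $Cw^{\alpha-1}$. By (A.1), the Remez inequality and Markov's inequality for derivatives of polynomials,
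$$|\psi-g_{\mathbf a}|+|\nabla(\psi-g_{\mathbf a})|\le Cq^{2^kr}w^{\alpha-1}\le\frac\rho{20q}$$
on that cube, once $C'$ is large.

Parametrize the edge by $u\in[0,1]$. On each segment of length $w$, the function $\psi/\rho$ is within $1/(20q)$, in value and derivative, of $a+(b-a)\phi(u)$ for some allowed pair $(a,b)$.

Define $u_0$ by $\phi(u_0)=1/(4q)$. Since $\phi$ is convex on $[0,1/2]$ and $\phi(1-u)=1-\phi(u)$, we have $\phi'\ge1/(4q)$ on $[u_0,1-u_0]$. Let consecutive segments with pairs $(a,b)$ and $(a',b')$ meet at $u$.

- If $u_0\le u\le1-u_0$, comparing derivatives gives $b-a=b'-a'$. Comparing values then gives $(a,b)=(a',b')$.
- If $u<u_0$, comparing values gives $|a-a'|\le\frac12+\frac1{10q}<1$, so $a=a'$.
- If $u>1-u_0$, the same argument gives $b=b'$.

Thus the pair at the midpoint has the same first entry as the first segment, and the same second entry as the last. These entries are the labels of the two endpoints, so the edge is not violated. ∎
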